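# Cake-Cutting Specifications, Classified

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram, Lai, and Hsu showed that one can decide whether a given cake-cutting protocol, written in the language Slice, meets a fairness specification. Whether a specification has any protocol at all has so far been settled case by case. We give three general answers in the Robertson–Webb model.

First, for every Boolean combination of linear inequalities in the agents' values, an explicit and decidable criterion tells whether a terminating protocol exists. One universal protocol succeeds whenever any protocol does. Second, envy-freeness is the limit of bounded protocols. An anonymous convex fairness notion has a bounded protocol if and only if it follows from envy-freeness, for goods or for chores, together with nearly equal shares. Third, for general specifications the existence of a bounded protocol is undecidable, even for five agents and even when a terminating protocol is known.

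## 1 Introduction

Which promises can a cake-cutting protocol keep? It can promise that no agent will envy another. Brams and Taylor [6] gave a terminating protocol for this, Aziz and Mackenzie [2] bounded the number of queries in terms of the number of agents, and Aziz [1] recently made the bound polynomial. A protocol cannot promise that all agents will be equally happy [17], or that two agents will agree that the cake has been halved [18]. Each of these results concerns one particular property.

*From verification to realizability.* Slice [5] is a loop-free language for cake-cutting protocols. Bertram, Lai, and Hsu [4] reduced its verification problem to linear real arithmetic, for envy-freeness and for other linear properties of the allocation. Their method starts from a protocol that someone has already found. The prior question is *realizability*: given only the specification, is there a protocol, and is there a bounded one? To our knowledge, no general criterion was known for either question.

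*Our work: three answers to the realizability problem.*

1. **Terminating protocols (Theorem 1).** We characterize the realizable specifications among all Boolean combinations of linear inequalities in the values $V_i(A_j)$. The criterion is a linear-algebraic condition on spanning trees, and it is decidable. The existence of a terminating envy-free protocol and the impossibility of equitable division each follow in a few lines.

2. **Bounded protocols for fairness notions (Theorem 2).** Consider any notion in which every agent judges the allocation by the same convex test on her own values. Such a notion has a bounded protocol exactly when it is implied by envy-freeness with nearly equal shares. Otherwise, even a randomized bounded protocol cannot succeed with fixed positive probability. Mehra and Psomas [16] observed that envy-freeness lies between certain easy notions and certain impossible ones. Our theorem shows that it is the exact boundary.

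3. **Bounded protocols in general (Theorem 3).** Whether a linear specification has a bounded protocol is undecidable. So loop-free protocols can be verified automatically but not synthesized automatically, while allowing a loop makes synthesis decidable.

The only cake-cutting results used in the proofs are the known envy-free protocols, which enter the positive half of Theorem 2 as black boxes.

*Outline.* Section 2 fixes the model. Sections 3, 4 and 5 present the three theorems, and Section 6 discusses related work and open problems. Full proofs are in the appendix.

## 2 Cake-Cutting Preliminaries

There are $n$ agents, and the cake is $[0,1]$. A *piece* is a finite, possibly empty, union of intervals. A *profile* gives each agent $i$ a nonatomic probability measure $V_i$. We write $V(P)=(V_1(P),\dots,V_n(P))$.

An *allocation* $A$ partitions the cake into $m$ pieces, called *bundles*. Usually $m=n$ and agent $i$ receives $A_i$. Other values of $m$ model disposal or division among groups. The *value matrix* $M(A)$ has entries $V_i(A_j)$. We write $\mathbf 1$ for the all-ones vector, $e_j$ for a unit vector, and $\Delta_m$ for the set of probability vectors in $\mathbb R^m$.

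Protocols use the two Robertson–Webb queries [18]:

- $\mathsf{eval}_i(a,b)$ returns $V_i[a,b]$.
- $\mathsf{mark}_i(a,v)$, for $0\le v\le V_i[a,1]$, returns the leftmost $b\ge a$ with $V_i[a,b]=v$.

Each query may be an arbitrary function of the earlier answers. The *known points* are $0$, $1$, and the points that have occurred in a query or been returned by a mark. Consecutive known points delimit *cells*, and the output assigns each cell to a bundle. This convention does not restrict terminating protocols, and it makes a bounded protocol use boundedly many cuts.

A *specification* $F$ is a Boolean combination of conditions $f(M)\ge0$, where each $f$ is an affine function of the matrix entries. These functions are the *atoms* of $F$. In decision problems their coefficients are rational.

A protocol *realizes* a property of matrices if, on every profile, it halts with an allocation whose matrix has that property. It is *bounded* if its number of queries has an upper bound independent of the profile.

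An allocation with $m=n$ is *envy-free for goods* if $V_i(A_i)\ge V_i(A_j)$ for all $i,j$. It is *envy-free for chores* if all these inequalities are reversed. Both properties have bounded protocols [2, 10, 11]. The protocols of Aziz [1] use $O(n^6\log n)$ queries for goods and $O(n^7\log n)$ for chores.

## 3 Terminating Protocols

### 3.1 Repairing an allocation

A protocol can approximate a target matrix by cutting the cake finely. The difficulty lies with the atoms that must vanish exactly.

Write $w\otimes r$ for the matrix $wr^{\mathsf T}$. An *edge* is a vector $e_j-e_k\in\mathbb R^m$ with $j\ne k$, viewed as joining bundles $j$ and $k$. Moving a piece $P$ from bundle $k$ to bundle $j$ adds $V(P)\otimes(e_j-e_k)$ to the matrix.

Suppose that all value vectors lie in a subspace $W\subseteq\mathbb R^n$ containing $\mathbf 1$. If agent $i$ marks $P$, the protocol controls $V_i(P)$. It does not control the component of $V(P)$ in
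$$W^i=\{w\in W: w_i=0\}.$$
The next definition asks that this side effect can always be undone by other moves.

**Definition 1.** Let $M$ have columns in $W$ and row sums $1$, and let $J$ be its set of nonzero columns. Let $\varphi$ be the linear map listing the linear parts of the atoms that vanish at $M$. We call $M$ *repairable over $W$* if there are edges $r_1,\dots,r_d$ forming a spanning tree of $J$, and agents $i_1,\dots,i_d$, such that
$$\varphi(W^{i_t}\otimes r_t)\ \subseteq\ \sum_{q<t}\varphi(W\otimes r_q)\qquad(1\le t\le d).\tag{1}$$

### 3.2 The criterion

For $\eta>0$, let
$$B_\eta=\{w\in\mathbb R^n:\ 0<w_i<(1+\eta)w_k\text{ for all }i,k\}.$$
This open convex cone contains the value vectors on which the agents nearly agree.

The *universal protocol* for $F$ enumerates all queries $\mathsf{mark}_i(a,v)$ in which $a$ is a known point and $v$ is an arithmetic expression in integers, coefficients of $F$, and answers received so far. It orders them so that each is eventually reached, and skips illegal ones. After each mark, every agent evaluates the prefix ending at the new point. The protocol stops as soon as some assignment of the current cells satisfies $F$.

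**Theorem 1.** *For every specification $F$, the following are equivalent.*

1. *Some protocol realizes $F$.*
2. *For every subspace $W\ni\mathbf 1$ and every $\eta>0$, there is a matrix with row sums $1$ and nonzero columns in $W\cap B_\eta$ that satisfies $F$ and is repairable over $W$.*
3. *The universal protocol realizes $F$.*

*Proof (sketch).* Given a repairable matrix, approximate it and then make one exact move along each edge, in the order $r_d,\dots,r_1$. If there is no such matrix, an adversary answers with generic vectors from $W\cap B_\eta$. The last cut whose side effect cannot be undone then breaks a required equality. See Appendices A.1 and A.2. ∎

**Corollary 1.** *Realizability is decidable, and a protocol can be synthesized whenever one exists.*

*Proof.* Represent $W$ as the column space of an $n\times n$ matrix. There are finitely many sets of atoms, sets $J$, and ordered labeled trees. So condition 2 is a first-order sentence about the real field, which is decidable by Tarski's theorem [20]. ∎

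**Example 1 (envy-freeness).** Group the agents into classes according to whether their coordinates coincide on all of $W$. Choose $w\in W$ with different values on different classes. For small $s>0$, put
$$M_{ij}=\tfrac1n+s\Big(\tfrac1n\textstyle\sum_l(w_i-w_l)^2-(w_i-w_j)^2\Big).$$
Each column is a combination of $\mathbf 1$ and $w$. The matrix is envy-free, and $M_{ii}-M_{ij}$ vanishes only within a class.

First list a spanning tree of each class, labeling its edges by a member of that class. For these edges the left side of (1) is zero. They already generate $\varphi(W\otimes r)$ for every edge $r$, so the classes can then be joined arbitrarily. This recovers the terminating envy-free protocols of [6].

**Example 2 (equitability).** Let $F$ say $M_{11}=\dots=M_{nn}$, with $n\ge2$, and take $W=\mathbb R^n$. A matrix as in condition 2 has no zero column. Its first edge $r_1$ has an endpoint $j\ne i_1$. Then $e_j\in W^{i_1}$, and $e_j\otimes r_1$ changes exactly one diagonal entry. Hence (1) fails and no protocol exists, as in [17].

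## 4 Bounded Protocols for Fairness Notions

### 4.1 Fairness notions

Let $m=n\ge2$, and let $c=(1/n,\dots,1/n)$.

**Definition 2.** A *fairness notion* is a convex set $K\subseteq\Delta_n$ that is invariant under permutations of the last $n-1$ coordinates. Let $K_i$ be its image under exchanging coordinates $1$ and $i$. An allocation is *$K$-fair* if row $i$ of its matrix lies in $K_i$ for every $i$.

Each agent thus uses only her own valuation, and names do not matter. Convexity says that combining fair divisions of two cakes gives a fair division. The set $K$ need not be closed or polyhedral. Examples include proportionality, both kinds of envy-freeness, perfect division, and the two hierarchies of [16].

### 4.2 Hiding an indivisible item

A bounded protocol cannot locate a sufficiently small feature of the cake. It must therefore treat that feature as an indivisible item. Below, a randomized protocol is a distribution over deterministic ones.

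**Lemma 1.** *Let $H$ be a positive integer, and let $u\in\mathbb R^n$ satisfy $|u_i|\le1/(2H)$. Suppose a property of matrices fails, for all $y\in\Delta_m$ and all bundles $j$, on the matrix with rows*
$$\frac{y+u_ie_j}{1+u_i}\qquad(1\le i\le n).\tag{2}$$
*Then every randomized protocol making at most $k$ queries achieves the property with probability at most $6\cdot2^k/H$ on some profile.*

Here $y$ lists the lengths of the bundles, $j$ receives the item, and $u_i$ is the item's value to agent $i$.

### 4.3 Nearly equal shares

In the other direction, any envy-free protocol can be made to return nearly equal shares. We first shuffle the cake so that the agents look alike on every interval.

**Lemma 2.** *Suppose envy-freeness, for goods or for chores, has a protocol making at most $Q$ queries. For $0<\varepsilon<1$, there is a protocol making $O(n^3Q/\varepsilon)$ queries whose output is envy-free in the same sense and satisfies $|V_i(A_i)-1/n|\le\varepsilon$ for all $i$.*

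### 4.4 The classification

**Theorem 2.** *For every fairness notion $K$, the following are equivalent.*

1. *Some bounded protocol realizes $K$-fairness.*
2. *For some $k$ and $p>0$, a randomized protocol with at most $k$ queries is $K$-fair with probability at least $p$ on every profile.*
3. *$K$ contains $c$, and contains $c+t(c-e_2)$ for some $t\ne0$.*
4. *For some $\varepsilon>0$ and one of the two kinds of envy-freeness, every envy-free allocation with $|V_i(A_i)-1/n|\le\varepsilon$ for all $i$ is $K$-fair.*

*When these conditions hold, a number of queries polynomial in $n$ and $1/|t|$ suffices.*

*Proof (sketch).* Convexity and symmetry give 3 ⇒ 4, and Lemma 2 gives 4 ⇒ 1. If condition 3 fails, then $n-1$ identical agents accept only the exactly equal split. The remaining agent then objects to the placement of a hidden item. One degenerate case needs a different item. See Appendix A.5. ∎

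If $K$ is defined by linear inequalities that are tight at $c$, then $\varepsilon$ plays no role. Such a notion has a bounded protocol exactly when one of the two kinds of envy-freeness implies it. Envy-freeness also cannot be strengthened in this way for even a single agent.

**Corollary 2.** *Let $n\ge3$ and $\sum_l\lambda_l=0$. Envy-freeness for goods together with $\sum_l\lambda_lV_1(A_l)\ge0$ has a bounded protocol if and only if the extra inequality already follows from envy-freeness.*

**Example 3.** For three agents and $\gamma\ge0$, let
$$K^\gamma=\{x\in\Delta_3:\ x_1-\max(x_2,x_3)\ge\gamma\,|x_2-x_3|\}.$$
Theorems 1 and 2 give the following (Appendix A.6).

| Parameter | Meaning | Protocols |
|---|---|---|
| $\gamma=0$ | envy-freeness | bounded |
| $0<\gamma<1$ | strictly stronger than envy-freeness | terminating, but none bounded |
| $\gamma\ge1$ | implies that no rival gets more than $1/3$ | none |

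## 5 Undecidability of Bounded Synthesis

For general specifications, no decidable criterion like Theorem 2 is possible.

**Theorem 3.** *It is undecidable whether a specification has a bounded protocol. This holds even for five agents, and even for specifications promised to have a terminating protocol.*

*Proof (sketch).* We reduce from the word problem for semigroups. Differences between valuations encode the actions of the generators. The specification asks for pieces that show either a fault in this encoding or that two given words act alike.

A derivation of one word from the other gives a bounded protocol. If there is no derivation, a cake with infinitesimal disagreements defeats every bounded protocol. See Appendix A.7. ∎

**Corollary 3.** *No computable function of a specification bounds its query complexity whenever that complexity is finite.*

*Proof.* For fixed $k$, the existence of a protocol with at most $k$ queries is a first-order sentence about the real field. It alternates "there is a query" with "for every consistent answer". Consistency, legality and the truth of $F$ depend only on the prefix values at the finitely many known points, since these values can be interpolated linearly. So the sentence is decidable, and a computable bound would contradict Theorem 3. ∎

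## 6 Related & Future Work

*Cake-cutting verification.* Slice [4, 5] and Crumbs [13] check a given protocol. Like [4], we use the fact that a finite execution can be replayed on simple valuations.

*Impossibility results.* Adversaries that keep a particular equality from holding appear in work on exact division [18], equitability [17], and families [19]. The adversary in Theorem 1 extends this idea to all linear specifications. Mehra and Psomas [16] ruled out bounded protocols for their CLB hierarchy by reduction from exact division, which covers $K^1$ in Example 3. That route cannot apply to $0<\gamma<1$, where terminating protocols exist.

Cseh and Fleiner [9] separated terminating from bounded protocols using irrational entitlements. Farhadi and Hajiaghayi [11] use narrow density bumps in a quadratic lower bound, a device related to Lemma 1. Chèze [7] proves impossibility results when the protocol's own arithmetic is restricted.

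*Positive results.* The role of linear dependence among valuations goes back to Barbanel [3]. Webb [21] and Chèze and Amodei [8] use it to construct allocations with prescribed comparisons. Mehra and Psomas [16] combine proportionality with near-perfection, and Lemma 2 is a counterpart for envy-freeness. Recent work [1, 11, 14, 22] has sharply reduced the query complexity of envy-freeness itself. We do not improve those bounds. Theorem 2 determines which fairness notions can inherit them.

*Conclusions and future work.* Terminating realizability is decidable, bounded realizability is not, and among anonymous convex notions the bounded boundary is envy-freeness. We leave two questions open. Is bounded realizability decidable for conjunctions of linear inequalities, without anonymity? Can Theorem 1 be extended to specifications that limit the number of cuts?

## Appendix

For a set $Z$ of atoms, let $\psi_Z$ be the affine map listing their values, and let $\varphi_Z$ be its linear part. In Theorem 1, the implication 3 ⇒ 1 is immediate. We prove the other two.

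### A.1 Theorem 1: necessity (1 ⇒ 2)

Suppose a protocol realizes $F$, but condition 2 fails for $W$ and $\eta$.

**The adversary.** It maintains a vector $G(x)\in W$ of prefix values at each known point $x$. We have $G(0)=0$, $G(1)=\mathbf 1$ and $G_1(x)=x$. The difference between consecutive vectors always lies in $B_\eta$.

Every new point comes with an agent $i$ and a prescribed level $g$ for $G_i$:

- If a query mentions a new point $x$, take $i=1$ and $g=x$.
- For the answer to $\mathsf{mark}_i(a,v)$, take $g=G_i(a)+v$. If a known point already has this level, return that point instead.

Thus $G_i(x^-)<g<G_i(x^+)$ for some consecutive known points $x^-,x^+$. Consider the affine space $E=\{w\in W:w_i=g\}$. The vectors $w\in E$ with
$$w-G(x^-)\in B_\eta\quad\text{and}\quad G(x^+)-w\in B_\eta$$
form a relatively open set. It is nonempty because it contains a convex combination of $G(x^-)$ and $G(x^+)$. The adversary picks $w$ in this set, creates the point $w_1$, and gives it the vector $w$.

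Number the new points $x_1,x_2,\dots$ in order of creation. When creating $x_s$, the adversary also considers every choice of:

- a set $Z$ of atoms;
- a set $R$ of edges, which determines $T=\sum_{r\in R}\varphi_Z(W\otimes r)$;
- a bundle $j$, and vectors $\rho_1,\dots,\rho_s$ that are edges or zero.

Whenever $\varphi_Z(W^i\otimes\rho_s)\not\subseteq T$, it ensures that
$$\psi_Z\Big(\mathbf 1\otimes e_j+\sum_{q\le s}G(x_q)\otimes\rho_q\Big)\notin T.\tag{3}$$
The direction space of $E$ is $W^i$, so each requirement excludes at most a proper affine subspace of $E$. There are finitely many requirements. Hence a suitable $w$ exists.

**The play is finite.** Between any two known points, each $G_i$ has slope in $[(1+\eta)^{-1},1+\eta]$. Even after an infinite play, we can extend $G$ by continuity and then by linear interpolation. This gives a profile with positive densities that produces all the answers. The protocol halts on that profile, so the play is finite.

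**The output violates (3).** Let $M$ be the output matrix. It satisfies $F$, and its nonzero columns lie in $W\cap B_\eta$. So it is not repairable. Let $Z$ be the set of atoms vanishing at $M$, and let $J$ be its set of nonzero columns.

Take a maximal sequence $(i_t,r_t)$ that satisfies (1) and whose edges form a forest $R$ on $J$. This forest is not connected. With $T$ as above, two facts hold:

- If an edge $r$ lies within a component, then $\varphi_Z(W\otimes r)\subseteq T$, since $r$ is a signed sum of forest edges.
- If $r$ joins two components, then $\varphi_Z(W^i\otimes r)\not\subseteq T$ for every agent $i$, by maximality.

Let $\rho_q=e_k-e_l$, where $k$ and $l$ are the bundles immediately to the left and right of $x_q$ in the output. Let $j$ be the bundle of the last cell. Summing over cells gives
$$M=\mathbf 1\otimes e_j+\sum_qG(x_q)\otimes\rho_q.$$
The bundles that receive cells are exactly those in $J$, so some $\rho_s$ joins two components. Take the largest such $s$. All later terms are mapped into $T$ by $\varphi_Z$, and $\psi_Z(M)=0$. This contradicts (3). ∎

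### A.2 Theorem 1: sufficiency (2 ⇒ 3)

Suppose the universal protocol runs forever on some profile. Let $\mathbb K$ be the field generated by the coefficients of $F$ and all answers in this run. Call a piece *known* if its endpoints eventually become known points. Known pieces have value vectors in $\mathbb K^n$, and they have the following property.

> (∗) If $P$ is known and $\alpha\in\mathbb K\cap[0,V_i(P)]$, then $P$ has a known subpiece of value $\alpha$ to agent $i$.

Indeed, take whole intervals of $P$ while possible, and use one mark for the remainder. It suffices to find an allocation into known pieces that satisfies $F$, since the protocol would then have stopped.

**Choosing the target.** Let $W$ be the real span of the value vectors of known pieces. Partition the cake into known pieces $X_1,\dots,X_D$ whose vectors span $W$. These vectors sum to $\mathbf 1$. So there is a linear map $\sigma:W\to\mathbb R^D$ with
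$$\sum_k\sigma_k(w)V(X_k)=w\quad\text{and}\quad\sigma(\mathbf 1)=(1,\dots,1).$$
Choose $\eta$ so small that every $\sigma_k$ is positive on $W\cap B_\eta$.

Let $M$ be given by condition 2, with columns $M_j$ and with $J$, $r_t$, $i_t$ as in Definition 1. Let $\psi$ and $\varphi$ refer to the atoms vanishing at $M$. Giving bundle $j$ the fraction $\sigma_k(M_j)$ of $X_k$ is a fractional allocation with matrix $M$. It uses only bundles in $J$.

**Approximation.** Let $N$ be large. The constants below do not depend on $N$. By (∗), refine the $X_k$ into known parts worth at most $1/N$ to every agent.

The fractional assignments of these parts to $J$ with matrix $M$ form a nonempty polytope. It is defined by nonnegativity, one equation per part, and at most $nm$ further equations. A vertex therefore splits at most $nm$ parts. Assign those parts arbitrarily within $J$. This gives a known allocation $A$ with $M(A)-M=O(1/N)$.

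**Repair.** Put $T_t=\sum_{q\le t}\varphi(W\otimes r_q)$, with $T_0=\{0\}$. The matrix $M(A)-M$ has columns in $W$, is supported on $J$, and has row sums zero. Since the edges span $J$, we have $\psi(M(A))\in T_d$.

Suppose that $\psi(M(A))\in T_t$ and $M(A)-M=O(1/N)$. Write $i=i_t$. Since $W=W^i\oplus\mathbb R\mathbf 1$, condition (1) gives
$$T_t=T_{t-1}+\mathbb R\,\varphi(\mathbf 1\otimes r_t).$$
If $\psi(M(A))\in T_{t-1}$, do nothing. Otherwise there is a unique $\alpha\ne0$ with
$$\psi(M(A))-\alpha\,\varphi(\mathbf 1\otimes r_t)\in T_{t-1}.$$
It satisfies $\alpha=O(1/N)$. It also lies in $\mathbb K$, because this linear system is defined over $\mathbb K$. Orient $r_t=e_j-e_k$ so that $\alpha>0$.

For large $N$, bundle $j$ is worth at least $\mu=M_{ij}/2>0$ to agent $i$. By (∗), it contains $\lfloor\mu/\alpha\rfloor$ disjoint known pieces of value $\alpha$ to her. One of them, $P$, satisfies
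$$\sum_lV_l(P)\le \frac{n}{\lfloor\mu/\alpha\rfloor}=O(1/N).$$
Move $P$ to bundle $k$. We have $V(P)-\alpha\mathbf 1\in W^i$, so (1) shows that the new allocation has $\psi(M(A))\in T_{t-1}$. Its matrix is still within $O(1/N)$ of $M$.

After the steps $t=d,\dots,1$, every atom vanishing at $M$ also vanishes at $M(A)$. For large $N$, every other atom keeps its sign. Thus $M(A)$ satisfies $F$. ∎

### A.3 Proof of Lemma 1

Divide the cake into $H$ closed grid intervals of length $1/H$. For each grid interval $I$, consider the profile in which agent $i$ has density $(1+u_iH\mathbb 1_I)/(1+u_i)$. These densities are positive.

Fix a deterministic protocol with at most $k$ queries. If neither the points in a query nor the point it returns lie in $I$, then the answer is one of two candidates that do not depend on $I$:

- For $\mathsf{eval}_i(a,b)$, they are $(b-a)/(1+u_i)$ and $(b-a+u_i)/(1+u_i)$.
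- For $\mathsf{mark}_i(a,v)$, they are $b_0=a+v(1+u_i)$ and $b_0-u_i$.

In every case, the true answer to a mark is within $1/(2H)$ of $b_0$.

Following both candidates gives a binary tree with fewer than $2^k$ queries. Call $a,b$ critical for an eval, and $a,b_0$ critical for a mark. Each critical point is within $1/(2H)$ of at most three grid intervals. So all but at most $6\cdot2^k$ grid intervals are farther than this from every critical point.

For such an interval $I$, induction shows that the run stays in the tree and creates no point in $I$. Then $I$ lies in a single bundle, the output matrix has the form (2), and the protocol fails. Each deterministic protocol therefore succeeds on at most $6\cdot2^k$ of the $H$ profiles. Averaging gives the randomized statement. ∎

### A.4 Proof of Lemma 2

We use the Steinitz lemma [12]. In any norm on $\mathbb R^n$, vectors of norm at most $1$ that sum to zero can be ordered so that every partial sum has norm at most $n$.

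Let $N=\lceil2(n+1)(2Q+1)/\varepsilon\rceil$. Each agent marks the cake into $N$ equally valued parts, and all agents evaluate all cells. This takes $O(n^2N)$ queries.

The vectors $V(C)-V_1(C)\mathbf 1$, over the cells $C$, sum to zero and have maximum norm at most $1/N$. Concatenate the cells in a Steinitz order. In the rearranged cake, $|V_i-V_1|\le(n+1)/N$ on every prefix. Hence $|V_i-V_1|\le2(n+1)/N$ on every interval.

Run the given protocol on the rearranged cake. Since the values of whole cells are recorded, each of its queries needs only $O(1)$ real queries, made inside the cells containing its endpoints.

The output is envy-free and consists of at most $2Q+1$ intervals of the rearranged cake. Therefore
$$\Big|\sum_j\big(V_j(A_j)-\tfrac1n\big)\Big|=\Big|\sum_j\big(V_j(A_j)-V_1(A_j)\big)\Big|\le\varepsilon.$$
By envy-freeness, the terms $V_j(A_j)-1/n$ are all nonnegative for goods and all nonpositive for chores. So each has absolute value at most $\varepsilon$. ∎

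### A.5 Proofs of Theorem 2 and Corollary 2

**3 ⇒ 4.** By symmetry, $K$ contains $c+t(c-e_l)$ for every $l\ge2$. Every $x\in\Delta_n$ satisfies
$$x=c+\sum_{l\ge2}\frac{x_1-x_l}{t}\cdot t(c-e_l).$$
Suppose $x$ is an envy-free row, for goods if $t>0$ and for chores if $t<0$. Then the coefficients $(x_1-x_l)/t$ are nonnegative, and their sum is $(nx_1-1)/t$. If $|x_1-1/n|\le|t|/n$, this sum is at most $1$, so $x\in K$. Take $\varepsilon=|t|/n$.

**4 ⇒ 1 ⇒ 2.** The first implication follows from Lemma 2 and the envy-free protocols cited in Section 2. With $\varepsilon=|t|/n$, it uses $O(n^4Q/|t|)$ queries, where $Q$ is polynomial by [1]. The second implication is immediate.

**2 ⇒ 3.** Suppose condition 3 fails. By Lemma 1, it suffices to find arbitrarily small $u$ for which no matrix (2) is $K$-fair.

If $c\notin K$, take $u=0$. A row lying in every $K_i$ would average, over all coordinate permutations, to $c\in K$. So assume from now on that $c\in K$ and
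$$c+t(c-e_2)\notin K\quad\text{for all }t\ne0.\tag{4}$$
In particular, $K$ is not a neighborhood of $c$ in $\Delta_n$.

We use the following fact. Let $z\ne0$ have sum zero and be supported on a coordinate set $S$. Then the convex hull of its images under permutations of $S$ is a neighborhood of $0$ in the space of all sum-zero vectors supported on $S$. Indeed, differences of these images give nonzero multiples of every $e_a-e_b$ with distinct $a,b\in S$. So the images affinely span that space, and their barycenter is $0$.

*Claim: $D=K_1\cap\dots\cap K_{n-1}$ equals $\{c\}$.* The set $D$ is convex and invariant under permutations of the first $n-1$ coordinates. Averaging $x\in D$ over these permutations gives a point $c+t(c-e_n)\in K$. By (4), $t=0$, so $x_n=1/n$.

If $x\ne c$, then $n\ge3$. The fact shows that $D$, and hence $K$, contains $c\pm s(e_1-e_2)$ for some $s>0$. By symmetry, $K$ contains $c\pm s(e_1-e_l)$ for all $l\ge2$. It is then a neighborhood of $c$, a contradiction. This proves the claim.

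*Case 1: for some sign, $K$ contains no point $c+t(e_1-c)$ with $t$ of that sign.* Let $u_n$ be small with that sign, and let all other $u_i$ be zero. In a $K$-fair matrix (2), the claim forces $y=c$. Row $n$ is then $c+t(e_j-c)$, where $t=u_n/(1+u_n)$. This row is outside $K_n$, by the case assumption if $j=n$ and by (4) otherwise.

*Case 2: $K$ contains such points for both signs.* Then $n\ge3$, because for $n=2$ this contradicts (4). Moreover, $K$ lies on the line through $c$ and $e_1$.

To see this, suppose $K$ has a point off the line. By the fact, its permutations span a ball, in the sum-zero directions on coordinates $2,\dots,n$, around some point of the line. Together with the segment of the line around $c$, this makes $K$ a neighborhood of $c$, a contradiction.

So each agent must value all other agents' bundles equally. Choose small $u$ with distinct entries. In a $K$-fair matrix (2), row $j$ forces all $y_l$ with $l\ne j$ to equal one number $y_*$. For each $i\ne j$, row $i$ then forces $y_j+u_i=y_*$. There are at least two such agents $i$, which contradicts the choice of $u$. ∎

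**Proof of Corollary 2.** If $\lambda_l\le0$ for all $l\ne1$, the extra inequality is a nonnegative combination of agent 1's envy conditions.

Otherwise choose $k\ne1$ with $\lambda_k>0$, and a third agent $h\notin\{1,k\}$. Put $u_k=2\varepsilon$ and $u_h=\varepsilon$, with all other entries zero. Consider an envy-free matrix (2).

If $j\ne k$, then $y_j+u_j\ge y_k\ge y_j+u_k$, which is impossible. So $j=k$. All $y_l$ with $l\ne k$ then equal one number $y_*$, and agent $h$ requires $y_*\ge y_k+\varepsilon$. Agent 1's row is $y$, and
$$\sum_l\lambda_ly_l=\lambda_k(y_k-y_*)<0.$$
Since $\varepsilon>0$ can be arbitrarily small, Lemma 1 rules out every bounded protocol. ∎

### A.6 Details of Example 3

The set $K^\gamma$ is defined by the two inequalities $x_1-x_2\ge\gamma(x_2-x_3)$ and $x_1-x_3\ge\gamma(x_3-x_2)$. For $\gamma>0$, it fails condition 3 of Theorem 2, so it has no bounded protocol.

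Let $0<\gamma<1$. We check condition 2 of Theorem 1, taking $s>0$ small. Up to renaming agents, there are three cases.

- **$W=\mathbb R\mathbf 1$.** Take all rows equal to $c$. Every $W^i$ is zero, so any tree works.
- **$W=\operatorname{span}(\mathbf 1,e_3)$.** Take the rows $c$, $c$ and $c+s(e_3-c)$. The vanishing atoms involve only rows 1 and 2, where $W^1$ is zero. Label every edge by agent 1.
- **Some $w\in W$ has $w_1<w_2<w_3$.** Write $w_2=(1-\tau)w_1+\tau w_3$, and choose $\gamma<\beta<1$. Let $a$ and $b$ be $(1+\beta,1,0)$ and $(0,1,1+\beta)$, each with its mean subtracted. Take the rows
$$c+\frac{s\,a}{1-\tau},\qquad c+s(a+b),\qquad c+\frac{s\,b}{\tau}.$$
The columns lie in $\operatorname{span}(\mathbf 1,w)$ and all six inequalities are strict, so any tree works.

For $\gamma\ge1$ we have $K^\gamma\subseteq K^1$, and $K^1$ says $M_{ij}\le1/3$ for $i\ne j$. Take $W=\{w:2w_2=w_1+w_3\}$. Since $M_{22}\ge1/3$, we get $M_{12}=M_{22}=M_{32}=1/3$. Row 2 is then $c$, so no column is zero.

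Consider the first tree edge that touches bundle 2. Earlier edges do not change $M_{12}$ or $M_{32}$. However, every $W^i$ contains a vector with $(w_1,w_3)\ne(0,0)$. So (1) fails, and no protocol exists. ∎

### A.7 Proof of Theorem 3

There is a finitely presented semigroup $S=\langle a,b\mid\mathcal R\rangle$ in which equality of words is undecidable [15]. Given nonempty words $u,v$, we construct a realizable specification that has a bounded protocol exactly when $u=v$ in $S$.

**The specification.** The five agents are $0,a,b,z,s$. Call $\ell(P)=V_0(P)$ the *size* of $P$. For a letter $x\in\{a,b\}$, write
$$P\to_xQ\quad\text{if}\quad V_z(Q)=|V_x(P)-\ell(P)|.$$
A *fork* for a pair of words $(y,y')$ consists of $1+|y|+|y'|$ distinct bundles. They form two chains of arrows from a common first bundle, one spelling $y$ and the other spelling $y'$. The fork *closes* if the last bundles of the two chains have equal size.

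Let $L$ be the largest fork size over $\mathcal R\cup\{(u,v)\}$. Put $m=L+2$ and $\kappa=1/(4L+4)$. The specification says that distinct bundles exhibit at least one of the following:

- **(a)** Two bundles have equal size but different values for one of $a,b,z$.
- **(b)** A bundle $P$ has $|V_i(P)-\ell(P)|\ge\kappa$ for some agent $i$.
- **(c)** A fork for a relation in $\mathcal R$ does not close.
- **(d)** A bundle $H$ has size $1/2$, and there is a closing fork for $(u,v)$ whose first bundle has size $|V_s(H)-1/2|$.

This is a Boolean combination of rational linear inequalities. Once a protocol has disjoint pieces exhibiting one of these patterns, it puts the rest of the cake in a spare bundle and stops.

**A subroutine.** Agent 0 marks off a half $H$. She divides the other half into slots $0,\dots,L$, each of size $2\kappa$. Let $d_0=|V_s(H)-1/2|$. We may assume that $d_0<\kappa$ and that agent $z$ values slot 0 above $\kappa$, since otherwise (b) holds.

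To *register* a new size $d\le2\kappa$, mark a piece of that size at the start of each slot $1,\dots,L$, and evaluate these copies. Unless (a) holds, each agent $x\in\{a,b,z\}$ gives them a common value $v_x(d)$. Begin by registering $d_0$.

For a registered size $d$ and a letter $x$, compute a size $f_x(d)$ as follows, at most once for each pair.

1. Let $e=|v_x(d)-d|$. Unless (b) holds, $e<\kappa$.
2. Agent $z$ marks a piece $Q$ of value $e$ at the start of slot 0. It lies inside that slot.
3. Put $f_x(d)=\ell(Q)$, and register this size if it is new.
4. Compare $Q$ with the copy of that size in slot 1. Unless (a) holds, $v_z(f_x(d))=e$.

Thus every copy of size $d$ has an $x$-arrow to every copy of size $f_x(d)$. Extend the notation to words by $f_{wx}=f_x\circ f_w$. Any fork of computed sizes can be assembled from copies in different slots.

**There is always a terminating protocol.** Compute $f_u(d_0)$ and $f_v(d_0)$. If they are equal, (d) holds. Otherwise some computed $f_x(d)$ is positive. In that step either $V_z(Q)=0<\ell(Q)$ or $v_x(d)\ne d$. So one of $V_a,V_b,V_z$ differs from $V_0$.

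For $N=2,3,\dots$, have agent 0 divide the cake into $N$ intervals of equal size, until two of them exhibit (a). This must happen. A valuation that gives all these intervals equal value differs from $V_0$ by at most $1/N$ on every prefix.

**If $u=v$ in $S$, there is a bounded protocol.** Fix a derivation $u=w_0,\dots,w_T=v$. Compute $f_w(d_0)$ for every prefix $w$ of every $w_t$. This takes a bounded number of queries.

Each step of the derivation replaces some $pyq$ by $py'q$, using a relation between $y$ and $y'$. If $f_{py}(d_0)\ne f_{py'}(d_0)$, then (c) holds. If this never happens, all the $f_{w_t}(d_0)$ are equal, and (d) holds.

**If $u\ne v$ in $S$, there is no bounded protocol.** Suppose a protocol with at most $k$ queries realizes the specification. It is described by finitely many functions on tuples of reals.

Call a transcript *consistent* if it agrees with prefix values $G_i(p)$ at the known points that increase strictly from $G_i(0)=0$ to $G_i(1)=1$. By linear interpolation, every consistent transcript comes from a profile. So along every consistent transcript the protocol asks legal queries and halts within $k$ steps, and the matrix computed from $G$ satisfies the specification.

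There are at most $2k+2$ known points, so this is a first-order statement about the protocol's functions. By Łoś's theorem, it also holds in a nonprincipal ultrapower ${}^*\mathbb R$ of the reals. It therefore suffices to construct increasing bijections $G_i$ of ${}^*[0,1]$ under which no allocation with finitely many cells satisfies (a)–(d). These bijections answer all legal queries consistently.

Choose a positive infinitesimal $\delta$, and choose $\varepsilon>0$ with $\varepsilon<\delta^h$ for every ordinary natural number $h$. Let $S^1$ be $S$ with an identity adjoined. Choose positive reals $\theta_g$, for $g\in S^1$, that are linearly independent over $\mathbb Q$ and have $\theta_1=1$.

Let $U$ be the $\mathbb Q$-span of the numbers $\varepsilon\theta_g$. For a word $y$, define a $\mathbb Q$-linear map $\Sigma_y:U\to U$ by $\varepsilon\theta_g\mapsto\varepsilon\theta_{gy}$.

The three $\mathbb Q$-subspaces $U$, $\mathbb Q$, and $\{p:p/\varepsilon\text{ is infinitesimal}\}$ are independent. So there is a $\mathbb Q$-linear projection $\pi:{}^*\mathbb R\to U$ that vanishes on the last two. Now define the agents.

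- **Agent 0.** Put $G_0(p)=p$.

- **Agents $x\in\{a,b\}$.** Put $G_x(p)=p+\delta\Sigma_x\pi(p)$. This map is additive and fixes $1$. Its inverse is $p\mapsto p-\delta\Sigma_x\pi(p)$, because $\pi$ vanishes on $\delta U$. If $\pi(p)\ne0$, then $p/\varepsilon$ is not infinitesimal, whereas $\delta\Sigma_x\pi(p)/\varepsilon$ is. So $G_x$ preserves signs and is increasing.

- **Agent $z$.** Let $\Gamma=\{p:|p|\le\varepsilon\delta^{-h}\text{ for some }h\in\mathbb N\}$. This is an order-convex $\mathbb Q$-subspace of infinitesimals, with $U\subseteq\Gamma=\delta\Gamma$. Choose a complement $\Gamma'$ containing $1$. For $p\in\Gamma$ and $p'\in\Gamma'$, put $G_z(p+p')=\delta p+p'$. This is an additive bijection fixing $1$. It preserves signs, since a nonzero $p'$ exceeds every element of $\Gamma$ in absolute value.

- **Agent $s$.** Put $G_s(p)=(1-2\varepsilon)p$ for infinitesimal $p$, and $G_s(p)=(1-2\varepsilon)p+2\varepsilon$ otherwise. This is an increasing bijection of ${}^*[0,1]$.

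By additivity, $V_x(P)=G_x(\ell(P))$ for $x\in\{a,b,z\}$, so (a) fails. Every $G_i(p)-p$ is infinitesimal, so (b) fails.

If $P\to_xQ$, then
$$G_z(\ell(Q))=\delta\,|\Sigma_x\pi\ell(P)|=G_z\big(|\Sigma_x\pi\ell(P)|\big),$$
and therefore $\ell(Q)=|\Sigma_x\pi\ell(P)|$. By induction, a chain spelling $y$ from $P$ ends in size $|\Sigma_y\pi\ell(P)|$. This size depends only on $P$ and on the element of $S$ that $y$ represents. So (c) fails.

Finally, exactly one cell has an infinitesimal left endpoint and a non-infinitesimal right endpoint. According to whether it contains that cell, a bundle $H$ of size $1/2$ has $V_s(H)=1/2\pm\varepsilon$. The fork in (d) therefore starts in size $\varepsilon\theta_1$. Its chains end in the distinct sizes $\varepsilon\theta_u$ and $\varepsilon\theta_v$, so (d) fails as well. ∎
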